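\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title[A short proof of the Addington--Thomas theorem]{A Short Proof of the Addington--Thomas Theorem on Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\A{\mathcal A}
\newcommand\C{\mathbb C}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\F{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\Z{\mathbb Z}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\prim{\mathrm{prim}}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
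\DeclareMathOperator\Spec{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Addington and Thomas proved that Hassett's and Kuznetsov's notions of a K3 surface associated to a cubic fourfold agree generically. We give a short proof of their theorem. A simple object of the Kuznetsov component has a one-dimensional obstruction space, so its relative moduli space is cut out by a single equation. Unique factorisation forces this equation to be a power of the equation of the Hodge locus. This replaces the Hochschild-theoretic deformation theory of the original proof, and no Bridgeland stability conditions are needed. The lattice theory is reduced to the Chinese remainder theorem, and the Fermat cubic serves as a base point in every divisor.
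\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^5$ be a smooth complex cubic fourfold with hyperplane class $h$. One can look for a K3 surface either in its cohomology or in its derived category.

\subsection*{Hodge theory}
Inside the moduli space $\cC$ of cubics, let $\cC_d$ be the locus where $H^{2,2}(X,\Z)$ contains a primitive rank-2 sublattice $\langle h^2,T\rangle$ of discriminant $d$. Hassett \cite[Thm.~1.0.1]{Has} proved that $\cC_d$ is an irreducible divisor when
\begin{equation}\label{star}\tag{$*$}
d>6\quad\text{and}\quad d\equiv0,2\pmod 6,
\end{equation}
and is empty otherwise. He also showed that $\langle h^2,T\rangle^\perp$ is a Tate twist of the primitive cohomology of a polarised K3 surface exactly when
\begin{equation}\label{adm}\tag{$**$}
4\nmid d,\qquad 9\nmid d,\qquad p\nmid d\ \text{ for every odd prime }p\equiv2\pmod3.
\end{equation}

\subsection*{Derived category}
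Kuznetsov \cite{Kuz} studied the subcategory
\[ \A_X=\langle\OO_X,\OO_X(1),\OO_X(2)\rangle^\perp\subset D(X), \]
whose Serre functor is the shift $[2]$. It is called \emph{geometric} if it is equivalent to $D(S)$ for a projective K3 surface $S$. Both this condition and Hassett's arose from the rationality problem for cubics, which plays no part here.

\subsection{The result}
We give a new proof of the main theorem of \cite{AT}.

\begin{thm}[Addington--Thomas]\label{main}
\leavevmode
\begin{enumerate}
\item Every cubic $X$ with geometric $\A_X$ lies in some $\cC_d$ with $d$ satisfying \eqref{adm}.
\item If $d$ satisfies \eqref{adm}, then $\{X\in\cC_d:\A_X\text{ is geometric}\}$ is Zariski open and dense in $\cC_d$.
\end{enumerate}
\end{thm}

The original proof has three parts. The first compares lattices, using topological K-theory, Nikulin's theory and the Chebotarev density theorem. The second finds a geometric cubic in each $\cC_d$, using the Laza--Looijenga theorem on the image of the period map. The third constructs matching families of cubics and K3 surfaces from the global Torelli theorems, and deforms a Fourier--Mukai kernel along them using Hochschild (co)homology, Atiyah classes and $T^1$-lifting.

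Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari later proved that the open set in (2) is all of $\cC_d$ \cite[Cor.~29.7]{BLMNPS}. Their proof needs the stability conditions on $\A_X$ from \cite{BLMS} and a theory of stability conditions in families, and it draws on the first two parts of \cite{AT}. We do not reprove that strengthening.

The proof below invokes none of the tools just listed and no statement from \cite{AT} or \cite{BLMNPS}. Its main inputs are ones that \cite{AT} also uses: Hassett's theorem on $\cC_d$, Voisin's integral Hodge conjecture for cubics, Mukai's moduli spaces of sheaves and Lieblich's moduli of complexes. To these we add the three-squares theorem, and we use Kuznetsov's theorem on Pfaffian cubics, for a single cubic, in place of his theorem on cubics containing a plane.

\subsection{Strategy}
Section \ref{lattice} contains a Riemann--Roch formula for discriminants. In Section \ref{numerical} we use it to interpret \eqref{adm} in terms of isotropic classes $v$ having coprime Euler characteristics against $\OO_L(1)$ and $\OO_L(2)$, for $L\subset X$ a line. This proves (1). In Section \ref{nonempty} we check by hand that the Fermat cubic is Pfaffian and lies in all the relevant $\cC_d$.

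It remains to prove openness. In Section \ref{setup} we arrange that $v$ is the class of a point of $S$. Then $S$ is an open subset of one fibre of the relative moduli space $M$ of simple complexes on cubics. In Section \ref{deform} we show that $M$ is locally a hypersurface $f=0$. It lies over the Hodge locus of $v$, a smooth hypersurface $g=0$, so $f$ is a unit times a power of $g$. Hence the restriction of $M$ to the Hodge locus is smooth over it. The formal neighbourhood of $S$ in this restriction is the deformation of $S$ that we want, and the universal complex deforms the kernel.

\subsection*{Attribution}
The plan of finding one example, modifying its equivalence and then deforming is that of \cite{AT}. So are the classes $\lambda_1,\lambda_2$ below and the link between \eqref{adm}, the lattice $A_2$ and hyperbolic planes; see also \cite{HuyH}. Deforming a K3 surface together with a kernel by embedding it in a moduli space of complexes is an idea of Lieblich and Olsson \cite[\S\S5--6]{LO}. Smoothness of $M$ over Hodge loci is known \cite[Thm.~31.1]{BLMNPS}, \cite{Per}. Our proof of it is modelled on the classical observation that deforming a line bundle on a K3 surface imposes one equation \cite{Del}. Yang and Yu \cite[Thm.~1.2]{YY} proved that the Fermat cubic lies in every non-empty $\cC_d$, using planes and sums of squares, and Proposition \ref{fermat} is a short variant of their argument. What we believe to be new are the proofs of Theorem \ref{good}(1) and Proposition \ref{smooth}, and the resulting route to Theorem \ref{main}.

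\subsection*{Notation}
We work over $\C$. We write $D(X)$ for the bounded derived category of coherent sheaves, and use perfect complexes in families. Functors are exact, $\C$-linear and derived. The numerical Grothendieck group of a projective K3 surface $S$ is identified by the Mukai vector with $\Z\oplus\NS(S)\oplus\Z$, on which $-\chi$ is the pairing
\[ \big((r,\gamma,s),(r',\gamma',s')\big)=\gamma.\gamma'-rs'-r's. \]
The class of a point is $(0,0,1)$.

\section{The numerical lattice of \texorpdfstring{$\A_X$}{AX}}\label{lattice}

Let $N$ be the image of $\ch\colon K_0(\A_X)\to H^*(X,\Q)$, with the symmetric pairing $(v,w)=-\chi(v,w)$. Let $\pr\colon D(X)\to\A_X$ be the left adjoint of the inclusion. It is the composite of the left mutations through $\OO_X(2)$, $\OO_X(1)$ and $\OO_X$, so it changes a class by an integer combination of these line bundles.

Fix a line $L\subset X$ and put $\lambda_i=[\pr\OO_L(i)]\in N$ for $i=1,2$. We have $\chi(\OO_L(i),\OO_L(j))=0$,
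\[ \chi(\OO_X(j),\OO_L(i))=i-j+1,\qquad \chi(\OO_L(i),\OO_X(j))=i-j-2, \]
and $\chi(\OO_X(j))=0,0,1,6,21$ for $j=-2,\dots,2$. Therefore
\begin{align*}
\lambda_1&=[\OO_L(1)]-[\OO_X(1)]+4[\OO_X],\\
\lambda_2&=[\OO_L(2)]-[\OO_X(2)]+4[\OO_X(1)]-6[\OO_X].
\end{align*}
For $v\in N$ define
\[ k_i(v)=(\lambda_i,v)=-\chi(\OO_L(i),v). \]
The formulas above give $\lambda_1^2=\lambda_2^2=2$ and $(\lambda_1,\lambda_2)=-1$. We write $A_2\subset N$ for the span of $\lambda_1$ and $\lambda_2$.

On $H^4(X,\Z)$ we use the forms
\[ \beta(T,T')=3\,T.T'-(h^2.T)(h^2.T'),\qquad \delta(T)=\beta(T,T). \]
Thus $\delta(T)$ is the Gram determinant of $h^2,T$. It equals $3T_\prim^2$, where $T_\prim$ is the projection of $T$ to $H^4_\prim(X,\Q)$, so it depends only on $T$ modulo $h^2$.

\begin{prop}\label{RR}
\leavevmode
\begin{enumerate}
\item The second Chern class induces a surjective homomorphism $N\to H^{2,2}(X,\Z)/\Z h^2$ which vanishes on $A_2$.
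\item The orthogonal complement of $A_2$ in $N\otimes\R$ is negative definite.
\item For $v\in N$ with $k_i=k_i(v)$,
\begin{equation}\label{disc}
\delta(c_2(v))=2(k_1^2+k_1k_2+k_2^2)-3v^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Modulo $h^2$, the class $c_2$ is additive on $K_0(X)$, because $c_1$ is always a multiple of $h$. It vanishes on $\OO_X(i)$ and $\OO_L(i)$, and sends $\pr\OO_Z$ to $-[Z]$ for any surface $Z\subset X$. Classes of surfaces generate $H^{2,2}(X,\Z)$ by \cite[Thm.~18]{Voi}. This proves (1).

Since $\td(X)$ is a polynomial in $h$, the decomposition
\[ H^*(X,\Q)=\langle1,h,\dots,h^4\rangle\oplus H^4_\prim(X,\Q) \]
is orthogonal for $\chi$, and $\chi$ is the intersection form on the second summand. In the first summand, the three independent conditions $\chi(\OO_X(i),-)=0$, $i=0,1,2$, cut out a plane, which must be $A_2\otimes\Q$. So any $v\in N$ is an orthogonal sum
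\[ v=a-c_2(v)_\prim,\qquad a\in A_2\otimes\Q. \]
The intersection form is positive definite on real primitive $(2,2)$-classes by the Hodge--Riemann relations, which gives (2). Inverting the Gram matrix of $A_2$ gives $a^2=\frac23(k_1^2+k_1k_2+k_2^2)$. As $v^2=a^2-\frac13\delta(c_2(v))$, we get (3).
\end{proof}

By (2) the pairing on $N$ is non-degenerate, so $N=K_0(\A_X)/\ker\chi$. Any equivalence $D(S)\cong\A_X$ therefore identifies $N$ isometrically with $\Z\oplus\NS(S)\oplus\Z$.

\section{The numerical condition}\label{numerical}

\begin{defn}
A class $v\in N$ is \emph{good} if $v^2=0$ and the integers $k_1(v)$, $k_2(v)$ are coprime.
\end{defn}

Recall the classical consequence of unique factorisation in $\Z[e^{2\pi i/3}]$: a positive even integer satisfies \eqref{adm} if and only if it has the form
\begin{equation}\label{norm}
2(k_1^2+k_1k_2+k_2^2),\qquad \gcd(k_1,k_2)=1.
\end{equation}

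\begin{thm}\label{good}
\leavevmode
\begin{enumerate}
\item If $\A_X$ is geometric then $N$ contains a good class.
\item Let $T\in H^{2,2}(X,\Z)$ be such that $\delta(T)$ satisfies \eqref{star} and \eqref{adm}. Then there is a good class $v$ with $c_2(v)\equiv T$ modulo $h^2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Choose an equivalence $D(S)\cong\A_X$ and write $\lambda_i=(r_i,\gamma_i,s_i)$. If $r_i=0$ then $\gamma_i^2=2$. So after tensoring with a sufficiently ample line bundle we may assume that both $\gamma_i^2$ are positive. After exchanging the indices if necessary, we may also assume that
\begin{equation}\label{parity}
\text{if $r_2$ is odd then $r_1$ is odd.}
\end{equation}
Put $n=\gamma_1^2/2=1+r_1s_1>0$. The vectors $v_t=(1,t\gamma_1,nt^2)$ are isotropic, and
\[ k_1(v_t)=-r_1nt^2+2nt-s_1,\qquad k_2(v_t)=-r_2nt^2+(\gamma_1.\gamma_2)t-s_2. \]
We look for $t\in\Z$ making these coprime.

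The first polynomial is either linear, or quadratic with discriminant $4n>0$, so its roots are real. By Proposition \ref{RR}(2) the two polynomials have no common real root. Hence they are coprime in $\Q[t]$, and the ideal they generate in $\Z[t]$ contains a non-zero integer. Only the finitely many primes dividing this integer can divide both values at some $t\in\Z$. By the Chinese remainder theorem, it now suffices to show that no prime $p$ divides both values at every $t\in\Z$.

Suppose that $p$ does. Taking $t=0$ gives $s_1\equiv s_2\equiv0$ modulo $p$, so $n\equiv1$ and $\gamma_1.\gamma_2\equiv(\lambda_1,\lambda_2)=-1$. Taking $t=\pm1$ in the second polynomial gives $r_2\equiv1\equiv-1$, so $p=2$ and $r_2$ is odd. Taking $t=1$ in the first shows that $r_1$ is even, contrary to \eqref{parity}.

(2) Write $\delta(T)$ in the form \eqref{norm}. By Proposition \ref{RR}(1) there is $w\in N$ with $c_2(w)\equiv T$. Reducing \eqref{disc} modulo 3 gives
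\[ (k_1-k_2)^2\equiv(k_1(w)-k_2(w))^2\pmod3. \]
Changing the sign of $(k_1,k_2)$ if necessary, we get $k_1-k_1(w)\equiv k_2-k_2(w)$ modulo 3. The pairs $(k_1(a),k_2(a))$ with $a\in A_2$ form the span of $(2,-1)$ and $(-1,2)$, which consists of all pairs of integers congruent to each other modulo 3. So some $v\in w+A_2$ has $k_i(v)=k_i$ for $i=1,2$. Then $c_2(v)\equiv T$, and $v^2=0$ by \eqref{disc}.
\end{proof}

\begin{cor}\label{partone}
Theorem \ref{main}(1) holds.
\end{cor}

\begin{proof}
Let $v$ be a good class. By \eqref{disc} and \eqref{norm}, the integer $\delta(c_2(v))$ is positive and satisfies \eqref{adm}. So the saturation of $\langle h^2,c_2(v)\rangle$ has rank 2. Its discriminant divides $\delta(c_2(v))$, and hence also satisfies \eqref{adm}.
\end{proof}

\section{Non-emptiness}\label{nonempty}

Every binary cubic with distinct roots is a sum of two cubes, so the Fermat cubic fourfold can be written as
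\[ Y=\Big\{\sum_{i=1}^3x_i(x_i^2-y_i^2)=0\Big\}\subset\PP^5. \]

\begin{prop}\label{pfaffian}
The category $\A_Y$ is geometric.
\end{prop}

\begin{proof}
By \cite[Thm.~3.1]{Kuz}, if a smooth cubic fourfold $X$ is defined by the Pfaffian of a skew $6\times6$ matrix of linear forms, then $\A_X$ is geometric. Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$ and put $z_i=x_i-2x_j-2x_k$. Expanding gives
\[ \sum x_iz_i^2=\sum x_i^3+24x_1x_2x_3. \]
Let $c=\sqrt{24}$. In the basis $e_1,f_1,e_2,f_2,e_3,f_3$ of $\C^6$, the bivector
\[ \sum\big(cx_i\,e_i\wedge f_i+(z_i+y_i)\,e_j\wedge e_k+(z_i-y_i)\,f_j\wedge f_k\big) \]
has Pfaffian $c^3x_1x_2x_3-c\sum x_i(z_i^2-y_i^2)=-c\sum x_i(x_i^2-y_i^2)$.
\end{proof}

\begin{prop}[cf.\ \cite{YY}]\label{fermat}
If $d$ satisfies \eqref{star} and \eqref{adm} then $Y\in\cC_d$.
\end{prop}

\begin{proof}
For each $i$, label the three linear factors of $x_i(x_i^2-y_i^2)$ by the elements of $\F_3$. Setting one factor to zero for each $i$ gives 27 planes $\Pi_a\subset Y$, indexed by $a\in\F_3^3$. Planes whose indices differ in all three places are disjoint. Three planes whose indices agree in two given places form a linear section of $Y$, so their classes add up to $h^2$. Since $h^2.\Pi_a=1$, we find successively that
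\[ \Pi_a.\Pi_{a'}=0,\ 1,\ -1,\ 3,\qquad\text{and so}\qquad\beta(\Pi_a,\Pi_{a'})=-1,\ 2,\ -4,\ 8, \]
when $a$ and $a'$ agree in exactly $0,1,2,3$ places.

Let $\epsilon_i\in\F_3^3$ have $-1$ in place $i$ and $1$ elsewhere, and put $\xi_i=\sum_{t\in\F_3}\Pi_{t\epsilon_i}$. Then $\beta(\Pi_a,\xi_i)$ is $8-1-1$, $2+2+2$ or $-4+2-1$, according as the three terms of the dot product $a\cdot\epsilon_i$ are all equal, all distinct or neither. In other words,
\[ \beta(\Pi_a,\xi_i)=\begin{cases}6&\text{if }a\cdot\epsilon_i=0,\\-3&\text{otherwise.}\end{cases} \]
It follows that the $\xi_i$ are $\beta$-orthogonal to each other and to $W=\Pi_{001}-\Pi_{002}$, and that $\delta(\xi_i)=18$. The same formulas give the following table.
\[ \begin{array}{c|ccc}
T_0&\delta(T_0)&\beta(T_0,\xi_i)&\beta(T_0,W)\\\hline
\Pi_{000}+\Pi_{111}&14&3&3\\
2\Pi_{000}-\Pi_{110}-\Pi_{221}&42&9&-3
\end{array} \]

Take $T=T_0+n_1\xi_1+n_2\xi_2+n_3\xi_3$ with $n_i\in\Z$. We have $h^2.W=0$ and $T.W=\pm1$, so intersecting with $\Pi_{000}$ and $W$ maps $\langle h^2,T\rangle$ isomorphically onto $\Z^2$. Hence $\langle h^2,T\rangle$ is primitive. For the two choices of $T_0$ its discriminant is, respectively,
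\begin{equation}\label{squares}
14+\tfrac12\Big(\sum(6n_i+1)^2-3\Big),\qquad 42+\tfrac92\Big(\sum(2n_i+1)^2-3\Big).
\end{equation}

By the three-squares theorem \cite[Art.~291]{Gau}, every positive integer congruent to 3 modulo 8 is a sum of three squares with no common factor. These squares are necessarily odd.

If $3\nmid d$ then $d=14+12m$ with $m\ge0$. Apply the theorem to $24m+3$. The three squares are all prime to 3, since otherwise they would all be divisible by 3. So each has the form $(6n_i+1)^2$, and the first expression in \eqref{squares} equals $d$.

If $3\mid d$ then $d/6>1$ is a product of primes congruent to 1 modulo 6, so $d=42+36m$ with $m\ge0$. Apply the theorem to $8m+3$ and use the second expression.
\end{proof}

\section{Setup for deformation theory}\label{setup}

Fix a cubic $X_0$ with $\A_{X_0}$ geometric, and a class $T\in H^{2,2}(X_0,\Z)$ such that $d=\delta(T)$ satisfies \eqref{star} and \eqref{adm}. By Theorem \ref{good}(2) there is a good class $v$ with $c_2(v)\equiv T$. Write $k_i=k_i(v)$ and put
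\[ \mu=k_2\lambda_1-k_1\lambda_2, \]
so that $(\mu,v)=0$ and $\mu^2=d$. Since $k_1$ and $k_2$ are coprime, we can also choose $\lambda\in A_2$ with $(\lambda,v)=1$. The classes $\lambda$ and $\mu$ span $A_2\otimes\Q$.

\subsection{Choice of the equivalence}

\begin{prop}\label{modify}
There are a projective K3 surface $S$ and an equivalence $\Phi\colon D(S)\to\A_{X_0}$ under which $v=(0,0,1)$ and $\mu=(0,\ell,*)$, with $\ell$ or $-\ell$ ample.
\end{prop}

\begin{proof}
Start with any equivalence $D(S')\cong\A_{X_0}$. We can make the rank of $v$ positive by composing, as needed, with a line bundle twist, the spherical twist in $\OO_{S'}$, and a shift. Mukai's theorem (\cite{Muk}, \cite[Ch.~10]{HuyFM}) says that if $v$ is isotropic of positive rank and pairs to 1 with some algebraic class, then for a suitable polarisation the stable sheaves of class $v$ have a fine moduli space $S$. Moreover $S$ is a projective K3 surface, and the universal sheaf gives an equivalence $D(S)\to D(S')$. Composing with it, we get $v=(0,0,1)$. Then $\mu=(0,\ell,*)$ with $\ell^2=d>0$.

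A product of reflections in smooth rational curves $C\subset S$ takes $\ell$ or $-\ell$ into the nef cone \cite[Ch.~8, \S2]{HuyK3}. Each such reflection is induced by the spherical twist in $\OO_C(-1)$, which fixes $v$ \cite[Ch.~8]{HuyFM}. So we may assume that $\pm\ell$ is nef.

If it is not ample, then $\ell.C=0$ for some $(-2)$-curve $C$. Put $u=(0,C,0)$ and $u'=u-(u,\lambda)v$. Then $u'$ has square $-2$ and is orthogonal to $\lambda$ and $\mu$, hence to $A_2$. By \eqref{disc} we get $\delta(c_2(u'))=6$. As 6 is square-free, this puts $X_0$ in $\cC_6$, which is empty.
\end{proof}

By Orlov's theorem \cite[Thm.~2.2]{Orl1}, the fully faithful functor $\Phi\colon D(S)\to D(X_0)$ is the Fourier--Mukai functor of a kernel $P\in D(S\times X_0)$.

\subsection{The Hodge locus}\label{hodge}
Let $B$ be the variety of pairs consisting of a smooth cubic in $\PP^5$ and a line on it, with universal family $\cL\subset\X\to B$. The map from $B$ to the open set of smooth cubics in $\PP^{55}$ is smooth and surjective \cite{AK}. So $B$ is smooth, and $B\to\cC$ is open and surjective. Choose a point $0\in B$ over $X_0$, and put $\Lambda=\widehat\OO_{B,0}$.

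Over a small analytic ball $\Delta\subset B$ around $0$, identify all the groups $H^4(X_b,\Z)$ by parallel transport, and choose generators $\Omega_b\in H^{3,1}(X_b)$ varying holomorphically. The class $T$ has type $(2,2)$ on $X_b$ if and only if
\[ g_T(b):=T.\Omega_b \]
vanishes. By Griffiths' residue description of the cohomology of a hypersurface \cite{Gri}, the first derivatives of $\Omega_b$ at $0$ span $H^{2,2}_\prim(X_0)$ modulo $H^{3,1}(X_0)$. Since $T_\prim\ne0$, the differential of $g_T$ at $0$ is non-zero. Thus
\[ R:=\Lambda/(g_T) \]
is a power series ring. We write $R_n=R/\m_R^{n+1}$.

\subsection{The moduli space}\label{moduli}
Call a complex $E$ \emph{simple} if $\Ext^{<0}(E,E)=0$ and $\Hom(E,E)=\C$. We use the following general facts about perfect complexes on a smooth projective family.
\begin{enumerate}
\item[(L1)] The simple complexes on the fibres form an algebraic stack. It is a $\mathbb G_m$-gerbe over an algebraic space locally of finite type over the base \cite{Ina}, \cite[\S4]{Lie}.
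\item[(L2)] Let $A'\to A$ be a surjection of Artinian local rings over the base, whose kernel $J$ is killed by $\m_{A'}$. A deformation of $E$ over $A$ lifts to $A'$ if and only if an obstruction class in $\Ext^2(E,E)\otimes J$ vanishes, and this class is compatible with passing to quotients of $J$. First order deformations on a fixed fibre are given by $\Ext^1(E,E)$. See \cite[\S3.1]{Lie}, \cite{HT}.
\item[(L3)] Over a complete Noetherian local ring, a compatible system of perfect complexes on the thickenings of the closed fibre comes from a perfect complex on the whole family \cite[Prop.~3.6.1]{Lie}.
\end{enumerate}

Apply (L1) to $\X\to B$, and let $M\to B$ be the open and closed part of the resulting algebraic space where $\chi(\OO_L(i),E)=-k_i$ for $i=1,2$.

The space $M$ carries a universal complex, by Mukai's determinant argument. Indeed, let $\cE$ be the universal complex over the gerbe, and let $\pi$ be the projection to the gerbe. The line bundles
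\begin{equation}\label{det}
\cD_i=\det\pi_*\big(\OO_\cL(i)^\vee\otimes\cE\big),\qquad i=1,2,
\end{equation}
have coprime $\mathbb G_m$-weights $-k_i$. So there is a line bundle of weight 1, and the gerbe has a section. Pulling back along it, we regard $\cE$ as a complex on $M\times_B\X$ and the $\cD_i$ as line bundles on $M$.

\section{Deformations}\label{deform}

We keep the notation of Section \ref{setup}, and put $M_n=M\times_B\Spec R_n$.

\subsection{Simple objects}

\begin{prop}\label{smooth}
Let $E\in\A_{X_0}$ be a simple object of class $v$. Then $M_n\to\Spec R_n$ is smooth at $E$ for every $n\ge0$.
\end{prop}

\begin{proof}
Write $\widehat\OO_{M,E}=Q/I$, where $Q=\Lambda[\![x_1,\dots,x_e]\!]$ and $e$ is minimal. Let $\n$ be the maximal ideal of $Q$. Minimality means that $I\subset\n^2+\m_\Lambda Q$.

Serre duality in $\A_{X_0}$ gives $\Ext^2(E,E)\cong\Hom(E,E)^*=\C$. It follows that $I$ is principal; we recall the standard argument. By Artin--Rees we can choose $j$ with $I\cap\n^j\subset\n I$, which gives an extension
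\[ 0\longrightarrow I/\n I\longrightarrow Q/(\n I+\n^j)\longrightarrow Q/(I+\n^j)\longrightarrow0. \]
The obstruction (L2) to lifting the universal complex lies in $\Ext^2(E,E)\otimes I/\n I\cong I/\n I$. Let $f\in I$ represent it. Then the complex lifts to $A=Q/((f)+\n I+\n^j)$, and a lift is classified by a $\Lambda$-algebra map $Q/I\to A$. The composite $Q\to Q/I\to A$ differs from the quotient map by a $\Lambda$-derivation with values in an ideal killed by $\n$. Such a derivation vanishes on $\n^2+\m_\Lambda Q$, and so on $I$. Hence the quotient map $Q\to A$ kills $I$. Thus $I=(f)+\n I$, and $I=(f)$ by Nakayama's lemma.

Now take an \'etale chart of $M$ at $E$, and a small connected analytic neighbourhood of $E$ in it. The second Chern classes of the complexes it parametrises are locally constant, so they all equal $T$ modulo $h^2$. They are also Hodge classes. So the pullback of $g_T$ vanishes at every point of this neighbourhood. By the analytic Nullstellensatz it is nilpotent in the local ring at $E$, and hence in the completion $Q/(f)$.

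Therefore $f$ divides a power of $g_T$. But $Q$ is a unique factorisation domain, $g_T$ is prime in $Q$ by \S\ref{hodge}, and $f$ is not a unit. So $f$ is a unit times a positive power of $g_T$, and
\[ \widehat\OO_{M_n,E}=Q/(f)\otimes_\Lambda R_n=R_n[\![x_1,\dots,x_e]\!].\qedhere \]
\end{proof}

\subsection{The surface and the kernel}

\begin{prop}\label{family}
There are a smooth projective scheme $\cS\to\Spec R$ with closed fibre $S$, and a perfect complex $\cP$ on $\cS\times_B\X$ whose restriction to $S\times X_0$ induces an equivalence $D(S)\to\A_{X_0}$.
\end{prop}

\begin{proof}
The kernel $P$ is a family of simple objects $P_s=\Phi(\OO_s)\in\A_{X_0}$ of class $v$, so it defines a map $S\to M_0$. As $\Phi$ is fully faithful, this map is injective on points. Its derivative is the map $\Ext^1(\OO_s,\OO_s)\to\Ext^1(P_s,P_s)$ induced by $\Phi$ \cite[\S4]{Bri}, which is an isomorphism. Since $M_0$ is smooth along the image by Proposition \ref{smooth}, the map is \'etale and injective, hence an open immersion.

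Let $S_n\subset M_n$ be the open subspace with the same points as $S$. It is a thickening of $S$, so it is a scheme \cite[Tag 05ZR]{Stacks} and is proper over $R_n$. It is smooth over $R_n$ by Proposition \ref{smooth}. The $S_n$ thus form a formal deformation of $S$, and they come with compatible restrictions of $\cE$, $\cD_1$ and $\cD_2$.

The restriction of $\cE$ to $S\times X_0$ differs from $P$ by a line bundle pulled back from $S$. Twisting by a line bundle does not affect the conclusion of Proposition \ref{modify}, so we may assume that this restriction is $P$. The left adjoint of $\Phi\colon D(S)\to D(X_0)$ is $\Phi^{-1}\circ\pr$, and it is given by
\[ F\longmapsto\big(\pi_{S*}(F^\vee\otimes P)\big)^\vee. \]
Write $\lambda_i=(r_i,\gamma_i,s_i)$ on $S$. Taking $F=\OO_L(i)$ and comparing with \eqref{det}, we get $c_1(\cD_i|_S)=-\gamma_i$. So the restriction of $\cD_1^{-k_2}\otimes\cD_2^{k_1}$ to $S$ has class $k_2\gamma_1-k_1\gamma_2=\ell$, and it or its inverse is ample.

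By Grothendieck's algebraisation theorem \cite[Thm.~5.4.5]{EGA}, the $S_n$ are the truncations of a projective $R$-scheme $\cS$. It is smooth over $R$ along the closed fibre, hence everywhere. Finally (L3) provides $\cP$.
\end{proof}

\subsection{Spreading out}

\begin{prop}\label{spread}
There is a constructible subset $V\subset B$ which contains the image of $\Spec R\to B$, and such that $\A_{X_b}$ is geometric for all closed points $b\in V$.
\end{prop}

\begin{proof}
The map $\Spec R\to B$, the smooth projective scheme $\cS$ and the complex $\cP$ are defined over a finitely generated $\C$-subalgebra of $R$; for $\cP$ see \cite[Prop.~2.2.1]{Lie}. Let $Z$ be its spectrum, and keep the names $\cS,\X,\cP$ for the families over $Z$. Let $z_0\in Z$ be the image of the closed point of $\Spec R$. Since $Z$ is connected and $\cS_{z_0}=S$, all closed fibres of $\cS\to Z$ are K3 surfaces.

Let $\Phi$ now denote the relative Fourier--Mukai functor of $\cP$, and let $\Psi$ be its left adjoint, with kernel $\cP^\vee\otimes\omega_{\X/Z}[4]$. These functors and their adjunction maps commute with base change. Choose a relatively very ample line bundle $H$ on $\cS$ and put
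\[ G=\bigoplus_{i=0}^2H^i,\qquad G'=\pr\Big(\bigoplus_{i=0}^4\OO_\X(i)\Big), \]
where the three mutations defining $\pr$ are performed relative to $Z$. On a smooth projective variety of dimension $m$, any $m+1$ consecutive powers of a very ample line bundle generate the derived category under shifts, cones and summands \cite[Thm.~4]{Orl2}. So for each closed point $z\in Z$, the object $G_z$ generates $D(\cS_z)$ and $G'_z$ generates $\A_{X_z}$.

Consider the perfect complexes
\[ \Psi\big(\OO_\X\oplus\OO_\X(1)\oplus\OO_\X(2)\big),\quad \mathrm{Cone}(\Psi\Phi G\to G),\quad \mathrm{Cone}(G'\to\Phi\Psi G'). \]
They vanish on the fibres over $z_0$, and their supports are proper over $Z$. After replacing $Z$ by a neighbourhood of $z_0$, they are therefore zero. The vanishing of the first says that each $\Phi_z$ takes values in $\A_{X_z}$. The vanishing of the other two says that the adjunction maps between $D(\cS_z)$ and $\A_{X_z}$ are isomorphisms on generators, hence on all objects. So each $\Phi_z\colon D(\cS_z)\to\A_{X_z}$ is an equivalence.

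Since $R$ is local, $\Spec R$ still maps to the smaller $Z$. Take $V$ to be the image of $Z\to B$, which is constructible by Chevalley's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) is Corollary \ref{partone}. For (2) we may assume that $d$ also satisfies \eqref{star}, as otherwise $\cC_d$ is empty. Let $B_d\subset B$ be the preimage of $\cC_d$, and let $0\in B_d$ be any point with $\A_{X_0}$ geometric.

In the notation of \S\ref{hodge}, the analytic set $B_d\cap\Delta$ is the union of the countably many sets $\{g_T=0\}$, where $T\in H^4(X_0,\Z)$ and $\langle h^2,T\rangle$ is primitive of discriminant $d$. By Baire's theorem, each irreducible component of $B_d\cap\Delta$ lies in one of these sets. Only finitely many components pass through $0$. So there are such classes $T_1,\dots,T_m$, all of type $(2,2)$ on $X_0$, for which $g_{T_1}\cdots g_{T_m}$ vanishes on $B_d$ near $0$. Hence, as subsets of $\Spec\Lambda$,
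\[ \Spec\widehat\OO_{B_d,0}\ \subset\ \bigcup_{i=1}^m\Spec\Lambda/(g_{T_i}). \]

Apply Proposition \ref{spread} to each $T_i$, and let $V$ be the union of the resulting constructible sets. The map $\Spec\widehat\OO_{B_d,0}\to\Spec\OO_{B_d,0}$ is surjective, so $V$ contains every generisation of $0$ in $B_d$. Being constructible, it contains a Zariski neighbourhood of $0$ in $B_d$.

Thus the geometric locus is Zariski open in $B_d$. Its image under the open surjection $B_d\to\cC_d$ is the geometric locus in $\cC_d$, which is therefore Zariski open too. It contains the Fermat cubic by Propositions \ref{pfaffian} and \ref{fermat}, and so it is dense in the irreducible variety $\cC_d$. \qed

\end{document}
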